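\documentclass[]{amsart}

\usepackage{cite}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\jap[1]{\langle#1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\np{\nabla^\perp}

\begin{document}

\title[Small amplitude Rossby breathers]
{Existence of small amplitude Rossby breathers\\ in channels and in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


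\subjclass[2020]{35Q86, 76U65, 35B10, 35Q55.}

\keywords{Breathers, Rossby waves, envelope solitons, quasi-geostrophic
equation, Charney--Hasegawa--Mima equation, Lyapunov--Schmidt
decomposition.}

\begin{abstract}
We prove that the quasi-geostrophic (Charney--Hasegawa--Mima) equation
has breathers, that is, exact solutions which are periodic in time and
exponentially localized in space. They are the standing envelope
solitons of Rossby waves predicted by the nonlinear Schr\"odinger
approximation. For straight channels we give an explicit necessary and
sufficient condition for the existence of arbitrarily small breathers
with frequency above the Rossby band. For a zonal channel it says that
the width exceeds $\sqrt2\,\pi$ deformation radii. We also obtain
fully localized breathers in the plane, over an arbitrarily weak
corrugation of the bottom. The proof is a Lyapunov--Schmidt
decomposition in the time harmonics of the particle trajectories.
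\end{abstract}

\maketitle

\section{Introduction}
\label{s.i}

This paper shows that a packet of Rossby waves can oscillate for all
time without dispersing and without radiating. We construct time
periodic, exponentially localized solutions of the quasi-geostrophic
equation, in a channel and in the plane, whose envelope is close to
the ground state of a nonlinear Schr\"odinger equation (NLS). In a
channel we also show that our condition for their existence is sharp.

Our starting point is the work of Bambusi, Paleari and Penati
\cite{BPP} on Klein--Gordon lattices. They split a periodic solution
into its first time harmonic and the remaining ones. Since the phonon
band is bounded, the latter are nonresonant and can be eliminated by
the implicit function theorem. The equation left for the first
harmonic is a perturbation of a stationary NLS, and is solved by
continuation from the nondegenerate ground state. In this way a
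modulation equation yields solutions valid for all time.

The Rossby band is bounded too, but there are two obstacles to using
this idea in a fluid. The transport term loses a derivative, and the
frequency zero belongs to the band, so that the mean flow is
resonant. We remove both by taking the particle trajectories as
unknowns. In these variables there is no loss of derivatives, as has
been known since Ebin and Marsden \cite{EM} (see \cite{EP} for the
quasi-geostrophic equation). Moreover, the equation only requires the
potential vorticity of each particle to be constant, and does not
prescribe the constant. Hence there is no equation for the zeroth
harmonic. Correspondingly, the zeroth harmonic of the unknown is a
relabeling of the particles and can be set to zero, in the spirit of
the Lagrangian mean of Andrews and McIntyre \cite{AM}. What remains
has the structure of the lattice problem.

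The main technical tool is a parametrization of area preserving maps
by one scalar function, in which the equation is analytic and has a
simple linear part. For the passage to the NLS we do not use the
finite elements of \cite{BPP}. We use Wiener algebras, as in the
theory of gap solitons \cite{DPS}, and a resolvent approximation of
the kind introduced in homogenization by Birman and Suslina \cite{BS}.

Modulation equations for Rossby wave packets, and their envelope
solitons, were derived formally in \cite{Plu,Ben,Yam,Boy83}, and are
used as models of atmospheric blocking \cite{Luo}. To our knowledge it
has remained open whether any of these solitons corresponds to a
localized solution of the fluid equation. There were reasons to doubt
it. Envelope solitons of nonintegrable wave equations are generally
expected to radiate \cite{SK,Boy98}, unless the medium is specially
designed \cite{BCLS}. Moreover, on the $\beta$-plane with infinite
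deformation radius, small localized solutions disperse \cite{EW,PW}.

The classical localized solutions of the equation are the modons
\cite{LR}, which are strongly nonlinear and are steady in a moving
frame. Long solitary waves on a shear flow \cite{Lon} are steady in a
moving frame as well, and obstructions to them in meridionally
unbounded domains are described in \cite{GP}. Quasi-periodic Rossby
waves have recently been constructed with an external force
\cite{BFMT} and without one \cite{QP}, but they are periodic in
space. The solutions found here appear to be the first exact envelope
solitons of Rossby waves.

\section{Main result}
\label{s.m}

We study the equation
\begin{equation}
\label{e.QG}
q_t+\{\psi,q\}=0\,,\qquad q=\Delta\psi-F\psi+f\,,\qquad
z=(x,y)\in\Omega\,,
\end{equation}
where $\{g,h\}=g_xh_y-g_yh_x$. The velocity is
$\np\psi=(-\psi_y,\psi_x)$. We consider two geometries, labeled by the
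number $n$ of unbounded directions:
\begin{align*}
n=1:&\quad \Omega=\R\times(-\tfrac\pi2,\tfrac\pi2)\,,\quad
f=y\cos\theta-x\sin\theta\,,\quad F\geq0\,,\quad
\psi|_{\partial\Omega}=0\,;\\
n=2:&\quad \Omega=\R^2\,,\quad f=y+\delta\sin y\,,\quad F>0\,,\quad
|\delta|\ \text{small (depending on $F$)}\,.
\end{align*}

\begin{remark}
Every straight channel on the $\beta$-plane reduces to the case $n=1$
by a rotation and a rescaling. The angle between the channel and the
zonal direction is $\theta$, and $F=(\ell/\pi R_d)^2$, where $\ell$ is
the width and $R_d$ the deformation radius. For $n=2$ the term
$\delta\sin y$ is the bottom topography.
\end{remark}

The equation linearized at $\psi=0$ has a highest frequency $\omega_*$
(see Lemma~\ref{l.edge}). It is attained by a wave
$e(z)\,{\rm e}^{i\omega_*t}$, with
\[
e(z)={\rm e}^{i(kx+my)}\chi(y)\,,\qquad \chi\ \text{real and even}\,.
\]
A small change $P\in\R^n$ of the wave vector lowers the frequency by
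$d(P):=\sum_{j=1}^nd_jP_j^2$, to leading order, where $d_j>0$. For
$n=1$, with $\kappa:=\sqrt{1+F}$,
\begin{equation}
\label{e.data}
\omega_*=\frac1{2\kappa}\,,\qquad
(k,m)=\kappa(\cos\theta,\sin\theta)\,,\qquad \chi=\cos y\,,\qquad
d_1=\frac1{4\kappa^3}\,.
\end{equation}
For $n=2$ one has $m=0$, we normalize $\chi$ to have mean one, and up
to $O(\delta)$ one has $\omega_*=1/(2\sqrt F)$, $k=\sqrt F$ and
$d_1=d_2=1/(4F^{3/2})$.

The nonlinearity enters through one real number $\gamma$, defined in
\eqref{e.gdef} and computed in Appendix~\ref{a.gamma}. For $n=1$,
\begin{equation}
\label{e.g1}
\gamma=\kappa\cos^2\theta\,\Big(F-2+\frac{4m^2}{\pi}
\int_{-\pi/2}^{\pi/2}G\,dy\Big)\,,
\end{equation}
where $G$ is the solution of
\begin{equation}
\label{e.G}
-G''-3imG'+(3\kappa^2-1)G=1\,,\qquad G(\pm\tfrac\pi2)=0\,.
\end{equation}
For $n=2$,
\begin{equation}
\label{e.g2}
\gamma=\frac{F^{5/2}\,(24F^2-4F-3)}{1+3F}\,\delta^2+O(\delta^3)\,.
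\end{equation}

Let $Q$ be the NLS ground state, namely the positive, even, decaying
solution of
\[
Q-\sum_{j=1}^nd_j\partial_j^2Q=Q^3\qquad\text{in }\R^n\,.
\]
For $n=1$ it is $\sqrt2\,{\rm sech}(2\kappa^{3/2}X)$. In this case we
identify $\R$ with $\R\times\{0\}$, and $Q(\mu z)$ stands for
$Q(\mu x)$. If $\gamma>0$ we define the reference solution
\begin{equation}
\label{e.ref}
\psi^{\rm ref}(t,z):=\frac{2\mu}{\sqrt\gamma}\,Q(\mu z)\,\chi(y)
\cos(kx+my+\omega t)\,,\qquad \omega:=\omega_*+\mu^2\,.
\end{equation}

\begin{theorem}
\label{t.main}
Let $n\in\{1,2\}$ and $\gamma>0$, and let $s\geq3$ be an
integer. There are $\mu_*,c,C>0$ such that, for every $0<\mu<\mu_*$,
equation \eqref{e.QG} has a classical solution $\psi$ of period
$2\pi/\omega$ with
\begin{equation}
\label{e.est}
\big|\partial_z^\alpha(\psi-\psi^{\rm ref})(t,z)\big|\leq
C\mu^2{\rm e}^{-c\mu|z|}\,,\qquad t\in\R\,,\ z\in\Omega\,,\
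|\alpha|\leq s\,.
\end{equation}
Every fluid particle returns to its initial position after one period.
\end{theorem}

In a channel the condition $\gamma>0$ is also necessary.

\begin{theorem}
\label{t.conv}
Let $n=1$ and $\gamma\leq0$. There is $\varepsilon>0$ such that the
only solution $\psi\in C(\R;H^8(\Omega))$ of \eqref{e.QG} which has a
period $T\leq2\pi/\omega_*$ and satisfies
$\sup_t\norm{\psi(t)}_{H^8}<\varepsilon$ is $\psi=0$.
\end{theorem}

\begin{proposition}
\label{p.sign}
For $n=1$ the following hold.
\begin{enumerate}
\item If $\theta=0$, then $\gamma>0$ if and only if $F>2$.
\item If $F>2$, then $\gamma>0$ whenever $\cos\theta\neq0$.
\item For every $F>0$ one has $\gamma>0$ if $\cos\theta$ is nonzero
and small enough in modulus.
\item If $F=0$, then $\gamma\leq0$ for every $\theta$.
\end{enumerate}
For $n=2$ one has $\gamma>0$ if $F>(1+\sqrt{19})/12$ and $\delta\neq0$
is small enough.
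\end{proposition}

\begin{remark}
For $n=1$ the breathers have $H^s$ norm of order $\mu^{1/2}$. Thus,
when $\gamma>0$, smallness in a Sobolev norm does not imply decay in
time, not even locally in space. The two theorems together say that a
channel carries arbitrarily small breathers with frequency above the
band if and only if $\gamma>0$. For $n=2$ the amplitude tends to zero
with $\mu$, while the energy tends to a positive limit.
\end{remark}

\begin{remark}
The solutions have no oscillatory tail, and no value of $\mu$ in
$(0,\mu_*)$ is excluded. We make no claim about moving packets, about
frequencies inside the band, or about the plane with $\delta=0$.
\end{remark}

Section~\ref{s.s} introduces the particle variables and gives the
steps of the proof of Theorem~\ref{t.main}. Sections~\ref{s.R} and
\ref{s.K} solve the range equation and the kernel equation.
Section~\ref{s.end} concludes the proofs of both theorems. The
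appendices treat the smoothness of the nonlinearity
(Appendix~\ref{a.smooth}), the coefficient $\gamma$ and
Proposition~\ref{p.sign} (Appendix~\ref{a.gamma}), and the
trajectories of a general small periodic flow (Appendix~\ref{a.closed}).

\section{Settings and proof of Theorem \ref{t.main}}
\label{s.s}

Write $\{g,f\}=b\cdot\nabla g$. Thus $b=(\cos\theta,\sin\theta)$ for
$n=1$, and $b=(\beta,0)$ with $\beta:=1+\delta\cos y$ for $n=2$. Set
\[
L_\lambda:=\lambda(F-\Delta)+i\,b\cdot\nabla\,.
\]
For $n=1$ all inverses are taken with Dirichlet conditions. For $n=2$
all conditions on $\partial\Omega$ are void.

Let $I=(-\frac\pi2,\frac\pi2)$ and $\mathbb B=\R$ if $n=1$. Let
$I=\R/2\pi\Z$ and $\mathbb B=\R\times(-\frac12,\frac12]$ if $n=2$. We
denote by $[g]$ the mean of $g$ over $y\in I$, and put
$\jap p=(1+|p|^2)^{1/2}$. Functions on $\Omega$ are written as
superpositions of Bloch waves,
\[
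g(z)=\int_{\mathbb B}\hat g(p,y)\,{\rm e}^{ip\cdot z}\,dp\,,
\]
where $\hat g(p,\cdot)$ is a function on $I$. In the fiber over $p$ we
use the norm
\[
|g|_{s,p}:=\sum_{j=0}^s\jap p^{s-j}\|\partial_y^jg\|_{L^2(I)}
\quad(n=1)\,,\qquad
|g|_{s,p}:=\sum_{j\in\Z}(\jap p+|j|)^s\big|[g\,{\rm e}^{-ijy}]\big|
\quad(n=2)\,.
\]
Fix $c>0$ with $8c^2\max_jd_j\leq1$. The space $\W^s$ consists of the
complex functions for which
\begin{equation}
\label{e.norm}
\norm g_s:=\sup_{\eta\in\R^n,\ |\eta|<c\mu}\ \int_{\mathbb B}
|\hat g(p+i\eta)|_{s,p}\,dp
\end{equation}
is finite. Here $\hat g(\cdot+i\eta)$ is the transform of
${\rm e}^{\eta\cdot z}g$. For $s\geq1$ this space is an algebra
(Appendix~\ref{a.smooth}), and
\begin{equation}
\label{e.point}
|\partial^\alpha g(z)|\leq C{\rm e}^{-c\mu|z|}\norm g_s\,,\qquad
|\alpha|\leq s-1\,.
\end{equation}
Here and below, constants do not depend on $\mu$, which is small.

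The operators $\nabla$, $\Delta$, $L_\lambda$ act fiber by fiber, and
we call their fibers $\nabla_p$, $\Delta_p$, $L_\lambda(p)$. If the
fibers of an operator are holomorphic in $|{\rm Im}\,p|<c\mu$, its
norm between the spaces $\W^s$ is at most the supremum of their norms.

Put $\tau=\omega t$. For real functions
$u=\sum_{l\in\Z}u_l(z){\rm e}^{il\tau}$ we define
\[
\Y^s:=\Big\{u:\sum_l\norm{u_l}_s<\infty\Big\}\,,\qquad
\X:=\Big\{u:\ u_0=0\,,\ u|_{\partial\Omega}=0\,,\
\sum_l|l|\norm{u_l}_{s+2}<\infty\Big\}\,,
\]
with the norms given by these sums.

\subsection{Particle variables}

Let $\Phi(t,z)=z+\xi(t,z)$ be the position of the particle with label
$z$. For $\xi=(\xi^1,\xi^2)$ we write
$\curl\xi=\xi^2_x-\xi^1_y$, $\xi\wedge\zeta=\xi^1\zeta^2-\xi^2\zeta^1$
and
\begin{equation}
\label{e.B}
\B(\xi):=\tfrac12\big(\xi^1\np\xi^2-\xi^2\np\xi^1\big)\,,\qquad
\text{so that}\qquad \dive\B(\xi)=-\det D\xi\,.
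\end{equation}
To a scalar function $u$ we associate the pair $(\xi,h)$ which solves
\begin{equation}
\label{e.chart}
\xi=\np h+\B(\xi)\,,\qquad h=u+(F-\Delta)^{-1}\curl\B(\xi)\,,\qquad
\xi^2|_{\partial\Omega}=0\,.
\end{equation}
The first equation makes $\Phi$ area preserving, since
$\det D\Phi=1+\dive\xi+\det D\xi$. The second one is chosen so that
\begin{equation}
\label{e.lin}
\curl\xi-Fh=(\Delta-F)u\,.
\end{equation}
Our nonlinear operator is
\begin{equation}
\label{e.N}
N(u,\omega):=f\circ\Phi-f-b\cdot\nabla u+\omega\Big(
\{\xi^1_\tau,\xi^1\}+\{\xi^2_\tau,\xi^2\}
-\frac F2\,\xi\wedge\xi_\tau\Big)\,.
\end{equation}
Although $\B$ contains a derivative, none is lost. The next lemma is
proved in Appendix~\ref{a.smooth}.

\begin{lemma}
\label{l.chart}
For $u$ in a ball about $0$ in $\X$, of radius independent of $\mu$,
the system \eqref{e.chart} has a unique small solution. The functions
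$\xi,h,\xi_\tau,h_\tau\in\Y^{s+1}$ depend analytically on $u$. The
differences $\xi-\np u$ and $h-u$, and their $\tau$ derivatives, are
$O(\norm u_\X^2)$. The map $N$, with values in $\Y^s$, is analytic in
$u$ and affine in $\omega$, and
$\norm{N}_{\Y^s}\leq C\omega\norm u^2_\X$ for $\omega\geq\omega_*$. It
commutes with translations in $\tau$, and it maps functions even in
$(\tau,z)$ to odd ones.
\end{lemma}

\begin{lemma}
\label{l.euler}
Let $u\in\X$ be small, and define $\psi$ by
\begin{equation}
\label{e.psi}
\psi\circ\Phi=h_t+\tfrac12\,\xi\wedge\xi_t\,.
\end{equation}
Then $\Phi_t=(\np\psi)\circ\Phi$ and $\psi|_{\partial\Omega}=0$.
Moreover $\psi$ solves \eqref{e.QG} if and only if
\begin{equation}
\label{e.LN}
L_{l\omega}u_l=-iN_l(u,\omega)\qquad\text{for all }l\geq1\,.
\end{equation}
\end{lemma}

\begin{proof}
The map $\Phi(t,\cdot)$ is $C^1$ close to the identity and preserves
the walls, so it is a diffeomorphism of $\overline\Omega$. The right
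side of \eqref{e.psi} vanishes on the walls. Expanding the
derivatives, one checks that \eqref{e.psi} alone implies
\begin{equation}
\label{e.id}
\partial_t\big(\xi-\np h-\B(\xi)\big)=
(\xi^2_t-\psi_x\circ\Phi)\np\Phi^1-(\xi^1_t+\psi_y\circ\Phi)\np\Phi^2\,.
\end{equation}
The left side is zero by \eqref{e.chart}, hence
$\Phi_t=(\np\psi)\circ\Phi$.

For any vector field $U$ one has $\curl U=\{U^1,x\}+\{U^2,y\}$, and
area preserving maps preserve the bracket. Therefore
\[
(\Delta\psi)\circ\Phi=\{\Phi^1_t,\Phi^1\}+\{\Phi^2_t,\Phi^2\}
=\curl\xi_t+\{\xi^1_t,\xi^1\}+\{\xi^2_t,\xi^2\}\,.
\]
Together with \eqref{e.psi} and \eqref{e.lin}, this gives
\begin{equation}
\label{e.qphi}
q\circ\Phi=f+\omega(\Delta-F)u_\tau+b\cdot\nabla u+N(u,\omega)\,.
\end{equation}
Equation \eqref{e.QG} says that $q\circ\Phi$ is independent of
time. This means that the harmonics $l\geq1$ of \eqref{e.qphi} vanish,
which is \eqref{e.LN}. In that case $q$ is $C^1$ in $(t,z)$ by
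\eqref{e.point}, so the solution is classical.
\end{proof}

\subsection{Lyapunov--Schmidt decomposition}

As in \cite{BPP}, we separate the first harmonic:
\[
u=v\,{\rm e}^{i\tau}+\bar v\,{\rm e}^{-i\tau}+w\,,\qquad
w=\sum_{|l|\geq2}w_l\,{\rm e}^{il\tau}\,.
\]
Here $v$ belongs to $V:=\{v\in\W^{s+2}:v|_{\partial\Omega}=0\}$, which
we regard as a real Banach space. We call a function $g$ on $\Omega$
or on $\R^n$ \emph{symmetric} if $g(-z)=\overline{g(z)}$. The wave $e$
is symmetric, and $u$ is even in $(\tau,z)$ exactly when all its
harmonics are symmetric.

\subsection{Proof of Theorem \ref{t.main}}

We list the steps here. They are carried out in the next three
sections.

\subsubsection*{Step 0: Decomposition}
By Lemma~\ref{l.euler} it is enough to solve
\begin{align}
\label{e.R}
L_{l\omega}w_l&=-iN_l(u,\omega)\,,\qquad l\geq2\,,\\
\label{e.K}
L_\omega v&=-iN_1(u,\omega)\,.
\end{align}
We stress that there is no equation for $l=0$.

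\subsubsection*{Step 1: Range equation}
The frequencies $l\omega$ with $l\geq2$ stay away from the band. Hence
\eqref{e.R} has a solution $w=w(v,\omega)$ of second order in $v$
(Proposition~\ref{p.R}).

\subsubsection*{Step 2: Kernel equation}
We substitute $w(v,\omega)$ in \eqref{e.K}. For $v$ close to
$\mu A(\mu z)e(z)$, the resulting equation is a perturbation of order
$\mu$ of
\begin{equation}
\label{e.NLS}
A-\sum_jd_j\partial_j^2A=\omega_*^2\gamma\,|A|^2A\,.
\end{equation}
The solution $A_0:=Q/(\omega_*\sqrt\gamma)$ of \eqref{e.NLS} is
nondegenerate among symmetric functions, and therefore it can be
continued (Proposition~\ref{p.K}).

\subsubsection*{Step 3: Estimates}
We return to $\psi$ through \eqref{e.psi} and obtain \eqref{e.est} in
Section~\ref{s.end}. \qed

\section{The range equation}
\label{s.R}

We first locate the band. For real $p$ the operator
$M(p):=-i(F-\Delta_p)^{-1}b\cdot\nabla_p$ is compact and selfadjoint
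for the scalar product defined by $F-\Delta_p$. Its norm tends to zero
as $|p|\to\infty$, and
\begin{equation}
\label{e.LM}
L_\lambda(p)=(F-\Delta_p)(\lambda-M(p))\,.
\end{equation}

\begin{lemma}
\label{l.edge}
The eigenvalues of the operators $M(p)$, $p\in\mathbb B$, have a
maximum $\omega_*>0$. It is attained only at $p_*=(k,0)$, where it is
a simple eigenvalue with eigenfunction $e_0:={\rm e}^{imy}\chi$. Near
$p_*$ this eigenvalue continues as
\[
\lambda(p)=\omega_*-d(p-p_*)+O(|p-p_*|^3)\,.
\]
The quantities $\omega_*,k,m,\chi,d_j$ are as described in
Section~\ref{s.m}.
\end{lemma}

\begin{proof}
For $n=1$ the vector $b$ is constant and of length one, so
\begin{equation}
\label{e.gauge}
L_\lambda=\lambda\,{\rm e}^{ib\cdot z/(2\lambda)}
\Big(F-\Delta-\frac1{4\lambda^2}\Big){\rm e}^{-ib\cdot z/(2\lambda)}\,.
\end{equation}
Thus $\lambda>0$ is an eigenvalue of $M(p)$ if and only if
\[
\frac1{4\lambda^2}=F+j^2+\Big(p-\frac{\cos\theta}{2\lambda}\Big)^2
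\]
for some integer $j\geq1$. The statement and \eqref{e.data} follow.

For $n=2$ and $\delta=0$ the eigenvalues are
$p_1/(F+p_1^2+(p_2+j)^2)$, $j\in\Z$. Their maximum is attained only for
$j=0$ and $p=(\sqrt F,0)$, and it is nondegenerate. By analytic
perturbation theory a unique, simple and nondegenerate maximum
persists for small $\delta$. Since $\beta$ is even, $\lambda(p)$ is
even in $p_2$. Hence the maximum lies on $p_2=0$, and the Hessian
there is diagonal. The eigenfunction is close to $1$ and solves
\begin{equation}
\label{e.hill}
-\chi''+(k^2+F)\chi=\sigma\beta\chi\,,\qquad\sigma:=k/\omega_*\,,
\end{equation}
so by simplicity it is real and even.
\end{proof}

\begin{lemma}
\label{l.L}
For $\lambda\geq2\omega_*$ one has
$\norm{L_\lambda^{-1}g}_{s+2}\leq C\lambda^{-1}\norm g_s$.
\end{lemma}

\begin{proof}
Let $p$ be real. The operator $(F-\Delta_p)^{-1}$ is bounded from
$|\cdot|_{s,p}$ to $|\cdot|_{s+2,p}$, uniformly in $p$. For $n=2$ this
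holds because it is diagonal. For $n=1$ one uses the energy estimate,
and then the differential equation for the higher derivatives. Since
$|g|_{s+1,p}\leq\epsilon|g|_{s+2,p}+C_\epsilon\norm g_{L^2(I)}$ for
every $\epsilon>0$, we deduce that
\begin{equation}
\label{e.ell}
|g|_{s+2,p}\leq C\big(\lambda^{-1}|L_\lambda(p)g|_{s,p}
+\norm g_{L^2(I)}\big)\,,\qquad\lambda\geq\omega_*\,,
\end{equation}
for $g$ vanishing on $\partial I$. If $\lambda\geq2\omega_*$, then
$L_\lambda(p)\geq\frac\lambda2(F-\Delta_p)$ by Lemma~\ref{l.edge}. This
gives invertibility and bounds the last term of \eqref{e.ell}. A
Neumann series extends the bound to a fixed tube around the real
values of $p$.
\end{proof}

\begin{proposition}
\label{p.R}
Let $\omega=\omega_*+\mu^2\leq2\omega_*$. For $v$ in a ball about $0$
in $V$, of radius independent of $\mu$, equation \eqref{e.R} has a
unique small solution $w(v,\omega)\in\X$, and
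$\norm w_\X\leq C\norm v_{s+2}^2$. Equation \eqref{e.K} then becomes
\begin{equation}
\label{e.K2}
L_\omega v=\mathcal T(v,v,\bar v)+R(v,\omega)\,.
\end{equation}
Here $\mathcal T:V^3\to\W^s$ is bounded, complex trilinear and
independent of $\omega$, and
\begin{equation}
\label{e.rem}
\norm{R(v,\omega)}_s+\norm v_{s+2}\norm{D_vR(v,\omega)}\leq
C\big(\mu^2\norm v_{s+2}^3+\norm v_{s+2}^5\big)\,.
\end{equation}
Both terms on the right of \eqref{e.K2} are symmetric if $v$ is.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.L}, the inverse of the left side of \eqref{e.R} is
bounded from $\Y^s$ to $\X$, and it is analytic in $\omega$.
Lemma~\ref{l.chart} and the analytic implicit function theorem give
$w$. By uniqueness, $w$ inherits the two symmetries of $N$. In
particular, replacing $v$ by ${\rm e}^{i\alpha}v$ multiplies the right
side of \eqref{e.K} by ${\rm e}^{i\alpha}$. Its Taylor series in $v$
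therefore contains only odd degrees, and starts with a term of degree
two in $v$ and one in $\bar v$. We let $\mathcal T$ be this term at
$\omega=\omega_*$. The bound \eqref{e.rem} follows from analyticity.
\end{proof}

\begin{remark}
\label{r.T}
The map $\mathcal T$ is obtained by expanding \eqref{e.chart},
\eqref{e.N} and \eqref{e.R} to third order. It is thus a finite sum of
compositions of products, derivatives, multiplications by derivatives
of $f$, and the operators $(F-\Delta)^{-1}$ and $L_{2\omega_*}^{-1}$.
All of these act on single Bloch waves, and depend holomorphically on
the wave vectors in a fixed tube. In particular, no singular
multiplier arises from the mean flow.
\end{remark}

\section{The kernel equation}
\label{s.K}

The envelopes will belong to the space $\A$ of functions on $\R^n$
with norm
\[
\norm A_\A:=\sup_{|\eta|<c}\int_{\R^n}\jap P\jap{\mu P}^{s+1}
|\hat A(P+i\eta)|\,dP\,,
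\]
where $\hat A$ is the Fourier transform. It is an algebra, uniformly
in $\mu$. Put $\nu:=[\bar e\,(F-\Delta)e]>0$ and define
\[
(\E A)(z):=A(\mu z)e(z)\,,\qquad
\G:=\Big(1-\sum_jd_j\partial_j^2\Big)^{-1}\,,\qquad
(\cP g)(X):=\begin{cases}\nu^{-1}[g\bar e](X/\mu)\,,&n=1\,,\\
\nu^{-1}(g\bar e)(X/\mu)\,,&n=2\,.\end{cases}
\]
By the choice of $c$ one has $|1+d(P+i\eta)|\geq\frac12(1+d(P))$ for
$|\eta|\leq2c$. Also $\jap{\mu P}\leq\jap P$. It follows that
$\E:\A\to V$ and $\G\cP:\W^s\to\A$ are bounded uniformly in $\mu$.
Both preserve symmetric functions.

\begin{lemma}
\label{l.res}
As operators from $\W^s$ to $V$,
\[
\mu^2L_\omega^{-1}=\E\G\cP+O(\mu)\,.
\]
\end{lemma}

\begin{proof}
We compare the fibers over $p=p_*+\mu P$, with $|{\rm Im}\,P|<c$. For
$n=1$ the fiber of $\E\G\cP$ is
\begin{equation}
\label{e.rank}
g\mapsto\frac{[g\bar e_0]\,e_0}{\nu\,(1+d(P))}\,.
\end{equation}
For $n=2$ one has to add
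\[
\frac\chi\nu\sum_{j\neq0}
\frac{[g\chi{\rm e}^{-ijy}]\,{\rm e}^{ijy}}{1+d(P+(0,j)/\mu)}\,.
\]
Since $|{\rm Re}\,p_2+j|\geq\frac12$, this sum is $O(\mu^2)$ as an
operator from $|\cdot|_{s,p}$ to $|\cdot|_{s+2,p}$.

Fix a small $r>0$. If $|p-p_*|\geq r$, then \eqref{e.rank} is
$O(\mu^2)$ in the same sense. So is $\mu^2L_\omega(p)^{-1}$: the
spectrum of $M({\rm Re}\,p)$ is then uniformly below $\omega_*$, and
the proof of Lemma~\ref{l.L} applies.

If $|p-p_*|<r$, let $\Pi(p)$ be the spectral projector of $M(p)$ for
the simple eigenvalue $\lambda(p)$. It is holomorphic in $p$, and by
\eqref{e.LM}
\[
\mu^2L_\omega(p)^{-1}=
\frac{\mu^2\,\Pi(p)(F-\Delta_p)^{-1}}{\omega-\lambda(p)}+O(\mu^2)=
\frac{\nu^{-1}[\,\cdot\,\bar e_0]\,e_0+O(\mu|P|)}
{1+d(P)+O(\mu|P|^3)}+O(\mu^2)\,.
\]
For $r$ small the last denominator is at least $C^{-1}\jap P^2$ in
modulus. The difference from \eqref{e.rank} is therefore $O(\mu)$.
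\end{proof}

We turn to the cubic term. By Remark~\ref{r.T}, for
$a=(a_1,a_2,a_3)\in(\mathbb C^n)^3$ with small imaginary part we can
write
\[
\mathcal T\big({\rm e}^{ia_1\cdot z}e,\,{\rm e}^{ia_2\cdot z}e,\,
{\rm e}^{ia_3\cdot z}\bar e\big)
={\rm e}^{i(a_1+a_2+a_3)\cdot z}\,t_a(z)\,,
\]
where ${\rm e}^{-ikx}t_a$ is a smooth function on $I$ which depends
holomorphically on $a$. We define $\gamma$ by
\begin{equation}
\label{e.gdef}
[t_0\bar e]=\nu\,\omega_*^2\,\gamma\,.
\end{equation}
It is real, because $t_0$ and $e$ are symmetric. In the fiber norm of
order $s$ one has
\begin{equation}
\label{e.ta}
\big|{\rm e}^{i(a_1+a_2+a_3)\cdot z}(t_a-t_0)\big|_s\leq
C\min(1,|a|)\prod_{j=1}^3\jap{a_j}^{s+2}\,.
\end{equation}
For $|a|\leq1$ this follows from holomorphy. For $|a|\geq1$ it follows
from the bounds which give the continuity of $\mathcal T$, since all
of them are proved fiber by fiber.

\begin{lemma}
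\label{l.cubic}
Let $\cS(\phi):=\G\cP\,\mathcal T(\phi,\phi,\bar\phi)$. Then
\[
\cS(\E A)=\omega_*^2\gamma\,\G(|A|^2A)+O(\mu)
\]
in the $C^1$ sense on bounded subsets of $\A$.
\end{lemma}

\begin{proof}
Write $A_1,A_2,\bar A_3\in\A$ as Fourier integrals, with the
exponential weight put on $A_1$, and apply \eqref{e.ta} with
$a_j=\mu P_j$. Since $\min(1,|\mu P|)\leq C\mu\jap P/\jap{\mu P}$, we
find
\[
\norm{\mathcal T(\E A_1,\E A_2,\overline{\E A_3})
-B(\mu\,\cdot)\,t_0}_s\leq
C\mu\prod_j\norm{A_j}_\A\,,\qquad B:=A_1A_2\bar A_3\,.
\]
If $n=1$, then $\cP(B(\mu\,\cdot)t_0)=\omega_*^2\gamma B$. If $n=2$,
there are in addition terms $c_jB\,{\rm e}^{ijX_2/\mu}$ with $j\neq0$,
where the $c_j$ decrease rapidly. For these we use
$\jap P\jap{P+(0,j)/\mu}\geq1/(2\mu)$, which gives
\[
\big\|\G(B\,{\rm e}^{ijX_2/\mu})\big\|_\A\leq
C\mu\jap j^{s+1}\norm B_\A\,.
\]
So the two trilinear maps behind the statement differ by $O(\mu)$ in
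norm.
\end{proof}

\begin{lemma}
\label{l.iso}
The operator $\D A:=A-\G\big(Q^2(2A+\bar A)\big)$ is invertible on the
symmetric functions of $\A$, and its inverse is bounded uniformly in
$\mu$.
\end{lemma}

\begin{proof}
We use the nondegeneracy of the ground state \cite{Wei85,Kwo}: the
$H^1$ solutions of $\D A=0$ are the real linear combinations of $iQ$
and $\partial_jQ$, $1\leq j\leq n$. No such combination is symmetric,
except zero.

Let $\A^0$ be defined like $\A$, but without the factor
$\jap P\jap{\mu P}^{s+1}$. It does not depend on $\mu$. The operator
$1-\D$ maps the unit ball of $\A^0$ to functions which are
$O({\rm e}^{-2c|X|})$ together with two derivatives. Hence it is
compact on $\A^0$, and the kernel of $\D$ lies in $H^1$. By the
Fredholm alternative, $\D$ is invertible on the symmetric functions of
$\A^0$. Finally, the symbol of $\G$ tends to zero at infinity, so that
\[
\norm{(1-\D)A}_\A\leq\tfrac12\norm A_\A+C\norm A_{\A^0}
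\]
uniformly in $\mu$. Since $1-\D$ is smoothing, $\D^{-1}$ preserves
$\A$, and the last inequality gives the uniform bound.
\end{proof}

\begin{proposition}
\label{p.K}
If $\gamma>0$ and $\mu$ is small, then \eqref{e.K2} has a symmetric
solution $v$ with
\[
\norm{v-\mu\E A_0}_{s+2}\leq C\mu^2\,.
\]
\end{proposition}

\begin{proof}
We work with symmetric functions and set $v=\mu\phi$. By
\eqref{e.rem} and Lemma~\ref{l.res}, equation \eqref{e.K2} is
equivalent to $\mathcal F(\phi)=0$, where
\[
\mathcal F(\phi):=\phi-\mu^2L_\omega^{-1}
\big(\mathcal T(\phi,\phi,\bar\phi)+\mu^{-3}R(\mu\phi,\omega)\big)
=\phi-\E\cS(\phi)+O(\mu)
\]
in the $C^1$ sense on bounded subsets of $V$. Let $\phi_0:=\E A_0$.
Since $A_0$ solves \eqref{e.NLS}, Lemma~\ref{l.cubic} gives
\[
\mathcal F(\phi_0)=O(\mu)\,,\qquad 1-\cS'(\phi_0)\E=\D+O(\mu)\,.
\]
By Lemma~\ref{l.iso} and the identity
\[
\big(1-\E\cS'(\phi_0)\big)^{-1}=
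1+\E\big(1-\cS'(\phi_0)\E\big)^{-1}\cS'(\phi_0)\,,
\]
the operator $\mathcal F'(\phi_0)$ has a uniformly bounded
inverse. Moreover
$\norm{\mathcal F'(\phi)-\mathcal F'(\phi_0)}\leq
C(\norm{\phi-\phi_0}_{s+2}+\mu)$ on bounded sets. Hence, if $C_1$ is
large and $\mu$ is small, the map
$\phi\mapsto\phi-\mathcal F'(\phi_0)^{-1}\mathcal F(\phi)$ is a
contraction of the ball of center $\phi_0$ and radius $C_1\mu$.
\end{proof}

\section{End of the proof}
\label{s.end}

\subsection{Existence}

Propositions~\ref{p.R} and \ref{p.K} give a solution of \eqref{e.LN}
of the form
\[
u=2\mu A_0(\mu z)\chi(y)\cos(kx+my+\tau)+O(\mu^2)\qquad\text{in }\X\,.
\]
By Lemma~\ref{l.euler} it defines a solution $\psi$ of
\eqref{e.QG}. Both $\psi$ and the trajectories $\Phi(\cdot,z)$ have
period $2\pi/\omega$. By Lemma~\ref{l.chart} and \eqref{e.psi},
\[
\psi\circ\Phi=\omega_*u_\tau+O(\mu^2)\,,\qquad \xi=O(\mu)
\qquad\text{in }\Y^{s+1}\,.
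\]
After a translation of time by a quarter of the period, the leading
part of $\omega_*u_\tau$ is $\psi^{\rm ref}$. By \eqref{e.point}, the
estimate \eqref{e.est} therefore holds with $\psi\circ\Phi$ in place
of $\psi$. Now $\Phi^{-1}-{\rm id}$ is $O(\mu)$ in $C^s$, and all the
derivatives of $\psi^{\rm ref}$ are $O(\mu{\rm e}^{-c\mu|z|})$.
Composing with $\Phi^{-1}$ we obtain \eqref{e.est}. This proves
Theorem~\ref{t.main}. \qed

\subsection{Nonexistence}
\label{ss.non}

We now prove Theorem~\ref{t.conv}. Let $n=1$ and $s=3$, and let
$\norm\cdot_s$ be the norm \eqref{e.norm} with $\eta=0$ only. Write
$\omega=2\pi/T=\omega_*+\mu^2$, with $\mu\geq0$. Without the
exponential weight, Sections~\ref{s.s} and \ref{s.R} need no smallness
of $\mu$. By Lemma~\ref{l.closed}, the solution $\psi$ comes from a
solution $u\in\X$ of \eqref{e.LN} with
$\norm u_\X+\norm v_{H^{s+2}}\leq C\varepsilon$. We must show that
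$u=0$.

If $\omega\geq2\omega_*$, then Lemma~\ref{l.L} applies to all
harmonics. It gives $\norm u_\X\leq C\norm u_\X^2$, so $u=0$.

Assume then $\omega\leq2\omega_*$, so that $w=w(v,\omega)$ and $v$
solves \eqref{e.K2}. We will absorb all the terms but one in the
quadratic form of $L_\omega$, as is done for excitation thresholds in
\cite{Wei99}. Put
\[
M:=\norm v_{L^2(\Omega)}\,,\qquad W:=\norm v_{s+2}\,,\qquad
D^2:=\int_\Omega\bar v\,L_\omega v\,.
\]

By \eqref{e.prod} and Young's inequality,
$\norm{gg'}_{H^s}\leq C\norm g_s\norm{g'}_{H^s}$. Hence $\mathcal T$
remains bounded when its value and any one of its arguments are
measured in Sobolev norms. For the same reason
$\norm\cdot_s+\varrho\norm\cdot_{H^s}$ is an algebra norm, uniformly
in $\varrho>0$, and Proposition~\ref{p.R} holds for it. Taking
$\varrho=W/\norm v_{H^{s+2}}$ we get
\[
\norm{R(v,\omega)}_{H^s}\leq C(\mu^2W^2+W^4)\norm v_{H^{s+2}}\,.
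\]
We integrate \eqref{e.ell} with respect to $p$, in $L^1$ and in $L^2$,
and use \eqref{e.K2}. Since $W$ is small, this gives
\[
W\leq C\norm v_0\,,\qquad \norm v_{H^{s+2}}\leq CM\,,\qquad
\norm{L_\omega v}_{H^s}\leq CW^2M\,.
\]

Let $\tilde v:={\rm e}^{-i(kx+my)}v$. By \eqref{e.gauge},
\begin{equation}
\label{e.D}
D^2=\omega_*\int_\Omega\big(|\nabla\tilde v|^2-|\tilde v|^2\big)
+\mu^2\int_\Omega\big(|\nabla v|^2+F|v|^2\big)\,.
\end{equation}
The Dirichlet eigenvalues of $-\partial_y^2$ on $I$ are
$1,4,9,\dots$, so $\norm{\tilde v_x}_{L^2}+\mu M\leq CD$. The
Cauchy--Schwarz inequality in $p$ gives
$\norm v_0^2\leq CM\norm{\tilde v_x}_{L^2}$. Therefore
\begin{equation}
\label{e.WMD}
W^2\leq CMD\,.
\end{equation}

Let $v_1=A(x)e$ be the $L^2$ projection of $v$ on the functions of
this form with ${\rm supp}\,\hat A\subset[-1,1]$, and let
$v_2:=v-v_1$. Then $\|\hat A\|_{L^1}+\norm{v_1}_{s+2}\leq CW$. By
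\eqref{e.D} we also have $\norm{A'}_{L^2}+\norm{v_2}_{L^2}\leq CD$.
Since $L_{\omega_*}v_1=-\omega_*A''e$, it follows that
$\norm{L_\omega v_1}_{H^s}\leq CD$. Then \eqref{e.ell} yields
\[
\norm{v_2}_{H^{s+2}}\leq C(D+W^2M)\leq CD\,,
\]
while \eqref{e.ta} and Young's inequality yield
\[
\norm{\mathcal T(v_1,v_1,\bar v_1)-|A|^2A\,t_0}_{L^2}\leq
CW^2\norm{A'}_{L^2}\leq CW^2D\,.
\]

We multiply \eqref{e.K2} by $\bar v$ and integrate. In the term
containing $\mathcal T$ we replace $v$ by $v_1$, one factor at a
time. By \eqref{e.gdef} and \eqref{e.WMD},
\begin{align*}
D^2&\leq\pi\nu\omega_*^2\gamma\int_\R|A|^4
+C\big(W^2MD+\mu^2W^2M^2+W^4M^2\big)\\
&\leq\pi\nu\omega_*^2\gamma\int_\R|A|^4+C(M^2+W^2)D^2\,.
\end{align*}
If $\gamma\leq0$ and $\varepsilon$ is small, then $D=0$. Thus
$\tilde v$ is independent of $x$, and being square integrable it
vanishes. Hence $u=0$ and $\psi=0$. \qed

\appendix

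\section{Smoothness of the nonlinear operator}
\label{a.smooth}

For $s\geq1$ the product of two Bloch waves satisfies
\begin{equation}
\label{e.prod}
|gg'|_{s,p+p'}\leq C\,|g|_{s,p}\,|g'|_{s,p'}\,.
\end{equation}
For $n=2$, where $p+p'$ is reduced modulo $(0,1)$, this is Peetre's
inequality. For $n=1$ we use the Leibniz rule and
$H^1(I)\subset L^\infty(I)$. In a term with $j\geq1$ derivatives, one
factor carries at most $j-1$ of them, and we estimate it in
$L^\infty$. In the term with $j=0$ we estimate in $L^\infty$ the factor
with the smaller wave number. Integrating \eqref{e.prod}, with the
weight ${\rm e}^{\eta\cdot z}$ on one factor, we see that $\W^s$ is an
algebra, uniformly in $\mu$. So are $\Y^s$ and
$\{g:\ g,g_\tau\in\Y^s\}$.

\begin{proof}[Proof of Lemma \ref{l.chart}]
The system \eqref{e.chart} reads $\xi=\np u+Z(\xi)$, $h=u+g(\xi)$,
where
\[
g(\xi):=(F-\Delta)^{-1}\curl\B(\xi)\,,\qquad
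Z(\xi):=\B(\xi)+\np g(\xi)\,.
\]
We claim that the quadratic maps $g$ and $Z$ are bounded, with values
in $\W^{s+1}$, on the fields $\xi\in\W^{s+1}$ with
$\xi^2|_{\partial\Omega}=0$.

Clearly $\B\in\W^s$, $g\in\W^{s+1}$ and $Z\in\W^s$. Also $Z^2=0$ on the
walls, since $\xi^2$, $\xi^2_x$ and $g_x$ vanish there. The gain of one
derivative comes from \eqref{e.B}, which gives
\[
\dive Z=-\det D\xi\in\W^s\,,\qquad\curl Z=Fg\in\W^{s+1}\,.
\]
Therefore
\[
(F-\Delta)Z^2=FZ^2-\partial_y\dive Z-\partial_x\curl Z\in\W^{s-1}\,,
\]
and so $Z^2\in\W^{s+1}$. Then $Z^1_x=\dive Z-Z^2_y$ and
$Z^1_y=Z^2_x-\curl Z$ belong to $\W^s$, so $Z^1\in\W^{s+1}$. This
proves the claim.

The same argument bounds the symmetric bilinear maps associated with
$g$ and $Z$, fiber by fiber. Hence the bounds hold also for time
dependent fields with $\xi,\xi_\tau\in\Y^{s+1}$. The contraction
principle now gives $\xi$ and $h$ as analytic functions of $u$, with
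the stated estimates.

The term $f\circ\Phi-f$ is linear in $\xi$ if $n=1$. If $n=2$ it
equals $\xi^2+\delta\sin(y+\xi^2)-\delta\sin y$, which is an entire
function of $\xi^2$ in our algebra. In both cases its linear part in
$u$ is $\nabla f\cdot\np u=b\cdot\nabla u$. The remaining terms of
\eqref{e.N} are products of two elements of $\Y^s$. This proves the
statements on the regularity and size of $N$.

The invariance under translations in $\tau$ is clear. If $u$ is even
in $(\tau,z)$, then by uniqueness $h$ is even and $\xi$ is odd. Since
$f$ is odd, every term of \eqref{e.N} is then odd.
\end{proof}

\section{The coefficient $\gamma$ and proof of Proposition \ref{p.sign}}
\label{a.gamma}

We first identify $\gamma$ as the frequency shift of a periodic wave
train, which is easier to compute from \eqref{e.QG}. Let
$E:=e\,{\rm e}^{i\tau}$. We solve \eqref{e.LN} up to $O(a^4)$, among
functions of $(kx+\tau,y)$, with
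\[
u=a(E+\bar E)+a^2u^{(2)}+a^3u^{(3)}\,,\qquad
\omega=\omega_*+a^2\omega_2\,.
\]
The second and third harmonics are determined by \eqref{e.R}. The
first harmonic of $u^{(3)}$ must solve
$L_{\omega_*}v=t_0-\omega_2(F-\Delta)e$. By \eqref{e.gdef}, this is
possible exactly when $\omega_2=\omega_*^2\gamma$.

The identities in the proof of Lemma~\ref{l.euler} hold for these
functions too. So the corresponding $\psi$ vanishes on
$\partial\Omega$ and solves \eqref{e.QG} up to $O(a^4)$. After a
translation of time, and writing $a$ for $a\omega_*$, we have
\[
\psi=a(E+\bar E)+a^2(\psi_0+\psi_2+\bar\psi_2)+O(a^3)\,,\qquad
\omega=\omega_*+\gamma a^2\,,
\]
where $\psi_0=\psi_0(y)$ and $\psi_2$ is a second harmonic.

To first order $u=a(E-\bar E)/(i\omega_*)$, $\xi=\np u$ and
$\psi=u_t$. Thus both $\xi\wedge\xi_t$ and $\xi\cdot\nabla\psi$ equal
$\{u,u_t\}$ to second order. By \eqref{e.psi}, $a^2\psi_0$ is then the
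time average of $-\frac12\{u,u_t\}$. Since
$\{E,\bar E\}=ik(\chi^2)'$, we obtain
\[
\psi_0=-\frac k{\omega_*}(\chi^2)'\,.
\]

Let $\Lambda:=\Delta-F$ and $S:=\{E,\Lambda E\}$. At order $a^2$,
equation \eqref{e.QG} gives $L_{2\omega_*}\psi_2=-iS$. At order $a^3$
we multiply its first harmonic by $\bar E$ and average over $I$:
\[
i\nu\gamma=\Big[\bar E\big(\{\psi_0,\Lambda E\}+\{E,\Lambda\psi_0\}
+\{\psi_2,\Lambda\bar E\}+\{\bar E,\Lambda\psi_2\}\big)\Big]\,.
\]
Since $\bar E$ vanishes on the walls, we may permute cyclically the
three functions in each term. The last term drops out, and
\begin{equation}
\label{e.gform}
\nu\gamma=\big[\bar S\,L_{2\omega_*}^{-1}S\big]
-i\big[\psi_0\{\Lambda E,\bar E\}\big]
-k\big[(\chi^2)'\Lambda\psi_0\big]\,.
\end{equation}

\subsection{The case $n=1$}
Let $\Theta:=kx+my+\tau$. A direct computation gives
\begin{gather*}
\Lambda E=-2\kappa^2E-2im\,{\rm e}^{i\Theta}\sin y\,,\qquad
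\nu=\kappa^2\,,\qquad S=2km\,{\rm e}^{2i\Theta}\,,\\
\psi_0=2\kappa k\sin2y\,,\qquad
\{\Lambda E,\bar E\}=2i\kappa^2k\sin2y+2km\cos2y\,,\\
L_{2\omega_*}({\rm e}^{2i\Theta}g)=\kappa^{-1}{\rm e}^{2i\Theta}H_mg\,,
\qquad H_m:=-\partial_y^2-3im\partial_y+3\kappa^2-1\,.
\end{gather*}
In particular $H_m$ is positive for $|m|\leq\kappa$. The three terms of
\eqref{e.gform} are $4\kappa k^2m^2[G]$, $2\kappa^3k^2$ and
$-\kappa k^2(4+F)$, where $G=H_m^{-1}1$. Their sum is
$\kappa k^2(F-2+4m^2[G])$, which proves \eqref{e.g1}.

We now prove the four statements of Proposition~\ref{p.sign}. Since
$H_m$ is positive we have $[G]>0$, and (1) and (2) follow. For the
other two we may assume $m\geq0$, because $[G]$ is even in $m$. Let
$G_0:=\frac12(1+{\rm e}^{-2iy})$, which vanishes at $\pm\frac\pi2$. By
the Cauchy--Schwarz inequality for the form of $H_m$,
\[
[G]\geq\frac{|[G_0]|^2}{[\bar G_0H_mG_0]}
=\frac1{2(3\kappa^2-3m+1)}\,.
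\]
For $m=\kappa>1$ this gives
\[
F-2+4m^2[G]\geq\kappa^2-3+\frac{2\kappa^2}{3\kappa^2-3\kappa+1}
=\frac{3(\kappa-1)^2(\kappa^2+\kappa-1)}{3\kappa^2-3\kappa+1}>0\,,
\]
and (3) follows by continuity in $m$. If $F=0$, then $H_1G_0=1$, and
$H_m=mH_1+(1-m)H_0\geq mH_1$ for $0\leq m\leq1$. Hence
$4m^2[G]\leq4m[G_0]=2m\leq2$, which is (4).

\subsection{The case $n=2$}
By \eqref{e.hill} we have $\Lambda E=-\sigma\beta E$. Therefore
\[
S=-ik\sigma\beta'E^2\,,\qquad
\{\Lambda E,\bar E\}=-ik\sigma(\beta\chi^2)'\,,\qquad
\psi_0=-\sigma(\chi^2)'\,.
\]
Let $H:=-\partial_y^2+4k^2+F-\sigma\beta$ and $\rho:=\chi^2$. Then
\eqref{e.gform} becomes
\[
\frac{\nu\gamma}{k\sigma}=
\frac{\sigma^2}2\big[\beta'\rho\,H^{-1}(\beta'\rho)\big]
+\sigma\big[\rho'(\beta\rho)'\big]-\big[(\rho'')^2+F(\rho')^2\big]\,.
\]
From \eqref{e.hill} one finds $\chi=1+2F\delta\cos y+O(\delta^2)$. Up
to $O(\delta)$ one has $k=\sqrt F$, $\sigma=\nu=2F$ and
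$H=-\partial_y^2+3F$. Thus
\[
\frac\gamma{\sqrt F}=\frac{\delta^2}2\Big(\frac{2F^2}{1+3F}
+8F^2(1+4F)-16F^2(1+F)\Big)+O(\delta^3)\,,
\]
which is \eqref{e.g2}. The positive root of $24F^2-4F-3$ is
$(1+\sqrt{19})/12$. This completes the proof of
Proposition~\ref{p.sign}. \qed

\section{Small periodic flows have closed trajectories}
\label{a.closed}

We use the conventions of Section~\ref{ss.non}.

\begin{lemma}
\label{l.closed}
Let $n=1$, and let $\psi\in C(\R;H^8(\Omega))$ be a solution of
\eqref{e.QG} of period $T\leq2\pi/\omega_*$, with
$\sup_t\norm{\psi(t)}_{H^8}<\varepsilon$. If $\varepsilon$ is small,
then $\psi$ is given by \eqref{e.chart} and \eqref{e.psi} for a
solution $u\in\X$ of \eqref{e.LN}, and $u$ is $O(\varepsilon)$ in
$C^2_\tau H^6$ and in $\X$.
\end{lemma}

\begin{proof}
Let $\Phi={\rm id}+\xi$ be the flow of $\np\psi$, with $\xi(0)=0$.
Define $h$ by \eqref{e.psi} and $h(0)=0$. By \eqref{e.id} we have
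$\xi=\np h+\B(\xi)$, and $h=\xi^2=0$ on the walls. Equation
\eqref{e.QG} bounds $\psi_t$ in $H^7$. Hence $\xi$ and $h$ are
$O(\varepsilon)$ in $C^2([0,T];H^6)$.

We first show that $\Phi_T:=\Phi(T,\cdot)$ is the identity. It
preserves the area and the function $q_0:=q(0,\cdot)$, so it commutes
with the flow of $\np q_0$. This field is $O(\varepsilon)$ close to
the constant field $\np f$. In particular it has no zeros and no
closed orbits. As $|x|\to\infty$ we have $q_0-f\to0$ and
$\Phi_T(z)-z\to0$.

By Sard's theorem, almost every level set of $q_0$ meets each wall
transversally, in a finite set. The map $\Phi_T$ is increasing on each
wall and preserves this set, so it fixes each of its points. It
therefore fixes pointwise every component of the level set which
reaches a wall. Any other component is unbounded, which is possible
only if $\sin\theta=0$. In that case $\partial_yq_0\neq0$, so the
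component is a graph over $x\in\R$ and is the whole level set. On it
$\Phi_T$ acts as the flow of $\np q_0$ for a fixed time, and this time
is zero because $\Phi_T(z)-z\to0$. These level sets are dense in
$\Omega$, hence $\Phi_T={\rm id}$. It follows that $\nabla h(T)=0$, so
$h(T)=0$. Thus $\xi$ and $h$ are periodic.

It remains to relabel the particles so that $u_0=0$. The proof of
Lemma~\ref{l.chart} applies also in Sobolev spaces. To a small, time
independent $g\in H^6\cap H^1_0$ it associates a solution
$(\zeta,h_g)\in H^5$ of \eqref{e.chart}. Let $J:={\rm id}+\zeta$ and
\[
\tilde\xi:=\zeta+\xi\circ J\,,\qquad
\tilde h:=h_g+h\circ J-\tfrac12\,\zeta\wedge(\xi\circ J)\,.
\]
Then ${\rm id}+\tilde\xi=\Phi\circ J$, and the pair
$(\tilde\xi,\tilde h)$ satisfies \eqref{e.psi}. It satisfies the first
equation of \eqref{e.chart} at $t=0$, and so for all $t$ by
\eqref{e.id}. It is therefore the solution of \eqref{e.chart}
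corresponding to
\[
u:=(F-\Delta)^{-1}(F\tilde h-\curl\tilde\xi)
=g+(F-\Delta)^{-1}\Big(F\,h\circ J-\frac F2\,\zeta\wedge(\xi\circ J)
-\curl(\xi\circ J)\Big)\,.
\]
Since $\xi$ and $h$ have one derivative more than $\zeta$, the last
term is $O(\varepsilon)$ in $H^6$ and is Lipschitz in $g$ with
constant $O(\varepsilon)$. By the contraction principle there is
$g=O(\varepsilon)$ for which the time average of $u$ vanishes. Then
$u=O(\varepsilon)$ in $C^2_\tau H^6$, and hence in $\X$, because
$H^6\subset\W^5$. By Lemma~\ref{l.euler}, $u$ solves \eqref{e.LN}.
\end{proof}

\end{document}
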